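\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rationality for odd prime order]{Rationality of the moduli spaces of $K3$ surfaces with non-symplectic symmetry of odd prime order}
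\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the forty-two moduli spaces of $K3$ surfaces with a non-symplectic automorphism of odd prime order are all rational. This includes the two cases of order $3$ left open by Ma, Ohashi and Taki. For order $3$ we also study the moduli spaces with marked invariant lattice: twenty-two are rational, one has Kodaira dimension zero, and one is of general type.
\end{abstract}

\maketitle

\section{Introduction}

Complex $K3$ surfaces with a non-symplectic automorphism of prime order $p$ are parametrized by arithmetic quotients, of type IV domains when $p=2$ and of complex balls when $p$ is odd. For $p=2$ there are seventy-five families, and Ma \cite{Ma} showed that all but possibly two are rational. For odd $p$ the families were classified by Artebani, Sarti and Taki \cite{AS}, \cite{Ta}, \cite{AST}. If $G\simeq\Z/p$ acts non-symplectically on a $K3$ surface $X$, the deformation type of $(X,G)$ is determined by the rank $r$ and the discriminant $p^a$ of the lattice $H^2(X,\Z)^G$. We write $\M^p_{r,a}$ for the moduli space. There are forty-two such spaces. Twenty-four have $p=3$, and their members are called \emph{Eisenstein $K3$ surfaces}.

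Ma, Ohashi and Taki \cite{MOT} proved that $\M^3_{r,a}$ is rational for $(r,a)\ne(8,7)$, $(10,6)$. The remaining two spaces were known to be unirational \cite{AS}, \cite{AST}. Their rationality was left open in \cite{MOT}, where it is also suggested that similar results should hold for other orders. Our main result settles both questions for odd primes.

\begin{theorem}\label{main}
For every odd prime $p$ and every type $(r,a)$, the moduli space $\M^p_{r,a}$ is rational. In particular, all twenty-four moduli spaces of Eisenstein $K3$ surfaces are rational.
\end{theorem}

The method of \cite{MOT} passes through a Galois cover $\tM_{r,a}$ of $\M^3_{r,a}$, which parametrizes Eisenstein $K3$ surfaces with a marking of the invariant lattice. For these covers the two exceptions are real.

\begin{theorem}\label{marked}
The space $\tM_{r,a}$ is rational for $(r,a)\neq(8,7),(10,6)$. The fivefold $\tM_{10,6}$ has Kodaira dimension $0$, and the sixfold $\tM_{8,7}$ is of general type.
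\end{theorem}

Thus no unirational space of labelled branch curves can dominate $\tM_{8,7}$ or $\tM_{10,6}$. We work instead with the ball quotients themselves. The spaces $\M^3_{12,5}$, $\M^3_{10,6}$, $\M^3_{8,7}$ belong to the unimodular Hermitian lattices of signature $(n,1)$ with $n=4,5,6$, and each of these ball quotients is the discriminant divisor of the next. The first is the moduli space of cubic surfaces \cite{ACT}, which compactifies to a weighted projective space. We show that the discriminant divisor is cut out by a Taylor coefficient of a theta function, and that every modular form on the divisor extends. It follows that the other two also compactify to weighted projective spaces.

The same argument applies to $\M^5_{6,4}$, starting from the space $\M^5_{10,3}$, which is rational by Shimura \cite{Sh} and Kond\=o \cite{Ko}. Of the other spaces with $p\geq5$ and positive dimension, six follow quickly from equations found in \cite{AST}, and the rest are curves or a surface which we treat directly.

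Several of the tools have a history. The discriminant form for cubic surfaces is due to Borcherds \cite{Bo} and Allcock--Freitag \cite{AF}, and theta functions on that ball were used by Matsumoto--Terasoma \cite{MT}. We compare discriminants by quasi-pullback, as in \cite{BKPS}. The extension step is a Lefschetz argument in the style of Grothendieck \cite{Gr} and Mori \cite{Mo}. Other free algebras of modular forms on balls were obtained by Wang--Williams \cite{WW} by a different method.

In \S\ref{sec:prelim} we collect what we need about lattices and modular forms. The inductive step is carried out in \S\ref{sec:disc}. Theorem \ref{main} is proved in \S\ref{sec:3} and \S\ref{sec:5}, and Theorem \ref{marked} in \S\ref{sec:marked}.

Throughout, $\zeta=e^{2\pi i/p}$, $R=\Z[\zeta]$, $\varpi=1-\zeta$, and $\mu\subset R^\times$ is the group of $2p$-th roots of unity. The discriminant form of an even lattice $L$ is denoted by $A_L$, and the even unimodular hyperbolic plane by $U$.

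\section{Preliminaries}\label{sec:prelim}

\subsection{Moduli spaces}\label{ssec:moduli}

Let $(X,G)$ be of type $(r,a)$, and let $\rho\in G$ act on $H^0(K_X)$ by $\zeta$. Put $L=H^2(X,\Z)^G$ and $E=L^\perp$. Through $\rho$ the lattice $E$ is a free $R$-module of rank $m=(22-r)/(p-1)$, and $\rho$ acts trivially on $A_E\simeq(\Z/p)^a$. Define a Hermitian form $h$ on $E$ by
\[
(x,y)=-\Tr_{\Q(\zeta)/\Q}\bigl(\varpi\bar\varpi\, h(x,y)/p\bigr).
\]
It has signature $(m-1,1)$ on $V=E\otimes_R\C$ and is positive definite at the other infinite places. We call such a form \emph{hyperbolic}.

Let $\B\subset\PP V$ be the ball of negative lines. Let $\Gamma\subset\Un(E)$ consist of the elements whose action on $A_E\simeq A_L$ is induced by $\Or(L)$. Then $\M^p_{r,a}$ is a Zariski open set of $\Gamma\backslash\B$, of dimension $m-1$ (\cite[\S11]{DK}, \cite[\S9]{AST}, \cite[\S3.2]{MOT}). For $p=3$, the space $\tM_{r,a}$ is the quotient of $\B$ by the kernel of $\Un(E)\to\Or(A_E)$.

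For $p\geq5$ the types with $m\geq2$ are the following \cite{AST}. Those with $a<m$ are exactly the ones with a fixed curve of positive genus, and this genus is $(m-a)/2$.
\begin{equation}\label{types}
\begin{array}{c|l|l}
p & a<m & a=m\\ \hline
5 & (2,1),\ (6,2),\ (10,1) & (6,4),\ (10,3),\ (14,2)\\
7 & (4,1),\ (10,0) & (4,3),\ (10,2)\\
11 & (2,0) & (2,2)
\end{array}
\end{equation}

Since $R$ has class number one, the conjugacy class of $\rho$ in $\Or(H^2(X,\Z))$ is determined by $L$ and the signatures of the eigenspaces \cite[Theorem 1.2]{BC}. We use this in the following form.

\begin{lemma}\label{unique}
Let $E'$ be a hyperbolic $R$-lattice of rank $m$ whose quadratic form is even, with $A_{E'}\simeq(\Z/p)^a$ and with $\zeta$ acting trivially on $A_{E'}$. Then $E'\simeq E$. Moreover, any anti-isometry $A_E\to A_L$ may be used in the definition of $\Gamma$.
\end{lemma}

\begin{proof}
By Milgram's formula the form on $A_{E'}$ is determined by $a$ and the signature, so it is anti-isometric to $A_L$. Any anti-isometry glues $L$ and $E'$ to the $K3$ lattice, and the resulting isometry $\mathrm{id}\oplus\zeta$ is conjugate to $\rho$.
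\end{proof}

\begin{lemma}\label{full}
We have $\Gamma=\Un(E)$ if $r\geq a+2$ or $(p,r,a)=(3,8,7),(7,4,3)$.
\end{lemma}

\begin{proof}
We check that $\Or(L)\to\Or(A_L)$ is surjective. For $r\geq a+2$ this is \cite[Theorem 1.14.2]{Ni}. In the other two cases $L=U(p)\oplus N^\vee(p)$, where $N$ is $E_6$ or the definite even binary lattice of discriminant $7$ (\cite{AS}, \cite{AST}). So $\Or(L)=\Or(U\oplus N)$, and $A_L$ is, up to scaling, the quotient of $(U\oplus N)\otimes\F_p$ by its radical. Let $u,v$ be the standard basis of $U$. The Eichler transformations attached to $u$ and $v$ generate the subgroup of $\Or(A_L)$ on which determinant and spinor norm are trivial, and they lift to $U\oplus N$. The reflections in $u\pm v$ generate the quotient group, because $-1$ is not a square modulo $p$.
\end{proof}

\subsection{Unimodular Hermitian lattices}

The dual of $E$ as a quadratic form is $\varpi^{-1}$ times its Hermitian dual. Hence $a=m$ if and only if $h$ is unimodular. Let $n\leq 6,3,2,1$ for $p=3,5,7,11$ respectively, so that the type with $a=m=n+1$ exists. By Lemma \ref{unique} there is a unique unimodular hyperbolic lattice $\Lambda_n$ of rank $n+1$, and $\Lambda_n\simeq\Lambda_0\oplus\langle1\rangle^n$.

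We denote its ball by $\B_n$ and put $\Gamma_n=\Un(\Lambda_n)$. The kernel $\tG_n$ of the action on the discriminant group $\varpi^{-1}\Lambda_n/\Lambda_n$ consists of the elements $\equiv1$ modulo $\varpi$. Let $Y_n$ and $\tY_n$ be the Baily--Borel compactifications of $\Gamma_n\backslash\B_n$ and $\tG_n\backslash\B_n$. They have finitely many cusps if $p=3$, and none if $p\geq5$.

A \emph{root} is a vector $e\in\Lambda_n$ with $h(e,e)=1$, and its \emph{mirror} is $e^\perp\cap\B_n$. We write $\HH_n$ for the sum of all mirrors and $D_n\subset Y_n$ for the closure of its image.

\begin{lemma}\label{roots}
$(1)$ The group $\Gamma_n$ is transitive on the mirrors. Each mirror is a copy of $\B_{n-1}$, with stabilizer $\Gamma_{n-1}\times\mu$.

$(2)$ If two distinct mirrors meet, their roots are orthogonal.

$(3)$ For $\ell\in\B_n$ there is an orthogonal decomposition $\Lambda_n=M_0\oplus\cdots\oplus M_s$, with $\ell\subset M_0\otimes_R\C$ and $M_1,\dots,M_s$ definite and indecomposable, such that the stabilizer of $\ell$ in $\tG_n$ is $\langle\zeta\rangle^{s+1}$, acting by scalars on the summands. A definite summand of rank one is spanned by a root.
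\end{lemma}

\begin{proof}
A root splits off, and its complement is isomorphic to $\Lambda_{n-1}$. This gives (1). In (2), the roots $e,e'$ span a plane that is positive definite at every place. All conjugates of the algebraic integer $h(e,e')$ then have absolute value less than $1$, so it is zero.

The stabilizer in (3) is finite. If $\xi$ is an eigenvalue of one of its elements $g$, then $(\xi-1)/\varpi$ is integral, so $\xi^p=1$. For the same reason $g\equiv1$ modulo $\varpi^2$ forces $g=1$, and hence the stabilizer is abelian. The projectors $\prod_{j\ne i}(g-\zeta^j)/(\zeta^i-\zeta^j)$ preserve $\Lambda_n$, since each factor does. Thus $\Lambda_n$ is the orthogonal sum of the simultaneous eigenlattices $M_i$. Multiplication by $\zeta$ on any one orthogonal summand belongs to $\tG_n$. This gives the description of the stabilizer and the indecomposability. Finally, totally positive units of $\Z[\zeta+\bar\zeta]$ are norms of units of $R$, because the class number of $R$ is odd (cf.~\cite[\S2]{BC}).
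\end{proof}

In particular, $\B_n\to Y_n$ has ramification index $2p$ along the mirrors. The map $\B_n\to\tY_n$ has index $p$ along the mirrors and no other ramification divisor.

\subsection{Modular forms}

Let $\LL$ be the tautological line bundle on $\B_n$. A modular form of weight $k$ is a section of $\LL^k$ that is $\Gamma_n$-invariant up to a character of finite order. We also view it as a function, homogeneous of degree $-k$, on the cone $\B_n^\bullet\subset V$ of negative vectors. The determinant of any $\gamma\in\Gamma_n$ lies in $\mu$. So, up to characters of finite order, the canonical bundle of $\B_n$ is $\LL^{n+1}$ and the normal bundle of a mirror is $\LL^{-1}$.

For $n\geq2$, let $S_n$ be the graded ring whose part of degree $d$ consists of the forms of weight $2pd$ with trivial character. The scalars $\mu$ show that no other weight occurs with trivial character. By \cite{BB} and the Koecher principle, $S_n$ is a finitely generated normal domain with $\Proj S_n=Y_n$. The quotient
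\[
C_n=\Gamma_n\backslash\B_n^\bullet
\]
is the complement in $\Spec S_n$ of the vertex and the lines over the cusps. We call a homogeneous element of $S_n$ a \emph{discriminant form} if its divisor is $2p\HH_n$.

Our induction starts from two known cases.

\begin{proposition}\label{base}
$(1)$ For $p=3$, the ring $S_4$ is a polynomial ring on generators of degrees $1,2,3,4,5$, and it contains a discriminant form of degree $4$.

$(2)$ For $p=5$, the ring $S_2$ is a polynomial ring on generators of degrees $1,2,3$, and it contains a discriminant form of degree $2$.
\end{proposition}

\begin{proof}
An element of $\Gamma_n$ fixing a divisor of $\B_n$ pointwise acts there on $\LL$ by an eigenvalue of multiplicity at least $n$. As $n\geq2$, this eigenvalue lies in $\Q(\zeta)$, hence in $\mu$. So $\LL^{2p}$ descends to a Weil divisor class $\lambda$ on $Y_n$, and $S_n=\bigoplus_dH^0(Y_n,d\lambda)$.

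(1) By \cite{ACT}, $Y_4$ is the GIT quotient of cubic surfaces and $D_4$ is the locus of singular surfaces. Classical invariant theory gives $Y_4\simeq\PP(1,2,3,4,5)$, with coordinates the invariants of degrees $8,\dots,40$, and $D_4\in|\OO(4)|$. By \cite[Theorem 4.7]{AF} there is a modular form of weight $4$ with divisor $\HH_4$. Hence $D_4\sim_\Q4\lambda$. The class group is $\Z$, so $\lambda=\OO(1)$, and both assertions follow.

(2) By \cite{YY} and \cite{Ko}, $\tY_2$ is the quintic del Pezzo surface of five ordered points on $\PP^1$, the mirrors map to its ten lines, and $Y_2=\tY_2/\mathfrak{S}_5$. Thus $Y_2$ is the GIT quotient $\PP(1,2,3)$ of binary quintics, with coordinates the invariants of degrees $4,8,12$, and $D_2\in|\OO(2)|$. The ten lines add up to $-2K_{\tY_2}$. Pulling back gives $5\HH_2\sim_\Q-2(3\LL-4\HH_2)$, that is, $\HH_2\sim_\Q2\LL$. So $D_2\sim_\Q2\lambda$, and again $\lambda=\OO(1)$.
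\end{proof}

\section{Discriminant forms}\label{sec:disc}

In this section $p=3$ or $5$.

\subsection{Theta divisors}

We have $\Lambda_n\otimes_\Z\R=V\oplus V'$, where $V'=0$ for $p=3$, and for $p=5$ the complex space $V'$ is obtained from the embedding $\zeta\mapsto\zeta^2$. For $\ell\in\B_n$, reverse the complex structure on $\ell$ and keep it on $\ell^\perp\oplus V'$. This makes $(V\oplus V')/\Lambda_n$ a complex torus $J_\ell$. For a purely imaginary generator $\delta$ of the different of $R$ with suitable signs, $\Tr(h/\delta)$ is a principal polarization on every $J_\ell$. We obtain a $\Gamma_n$-equivariant holomorphic family over $\B_n$, whose Lie algebras form the bundle
\begin{equation}\label{lie}
\Lie=T\oplus(V/\LL)\oplus V',\qquad T=\LL^{-1}.
\end{equation}

The symmetric theta divisors of $J_\ell$ form a torsor under the $2$-torsion subgroup, on which $1-\zeta$ is invertible. Hence exactly one of them, $\Theta_\ell$, is $\zeta$-invariant. Together they form a $\Gamma_n$-invariant divisor $\Theta$. Restrict a local equation of $\Theta_\ell$ to the line $T_\ell\subset\Lie J_\ell$, and let $k_n$ be its vanishing order at the origin for general $\ell$.

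Over the mirror of a root $e$ we have a decomposition
\begin{equation}\label{product}
J_\ell=J'_\ell\times J^+,\qquad \Theta_\ell=\Theta'_\ell\times J^++J'_\ell\times\Theta^+.
\end{equation}
Here $(J'_\ell,\Theta'_\ell)$ is attached to $\Lambda_{n-1}$, and $(J^+,\Theta^+)$ is attached in the same way to the definite lattice $Re$.

\begin{lemma}\label{start}
The divisor $\Theta^+$ passes through the origin and is transverse there to the line $\C e\subset V/\ell$. We have $k_4=3$ for $p=3$, and $k_0=3$ for $p=5$.
\end{lemma}

\begin{proof}
Let $p=3$. Then $J^+$ is an elliptic curve and $\Theta^+$ is its origin. For general $\ell\in\B_4$, $J_\ell$ is the intermediate Jacobian of a smooth cubic threefold $u^3=F(x_0,\dots,x_3)$, with $R$ acting through the covering group \cite{ACT}. By Beauville \cite{Be}, its theta divisor has a unique singular point, which is a triple point whose projectivized tangent cone is canonically the threefold itself. The translate that is singular at the origin is $\mu$-invariant, so it is $\Theta_\ell$. The one-dimensional eigenspace $T_\ell$ corresponds to the point $x_0=\cdots=x_3=0$, which is not on the threefold. Thus $k_4=3$.

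Let $p=5$. A principally polarized abelian surface with an automorphism of order $5$ is not a product, so it is a Jacobian. The automorphism preserves one of the six symmetric theta divisors through the origin. This is a genus $2$ curve with the origin as a Weierstrass point. In eigencoordinates it is therefore parametrized as $(t+\cdots,\,t^3+\cdots)$. So the eigenvalues are $\xi$ and $\xi^3$ for some $\xi$, the $\xi$-line has contact of order $3$ with the curve, and the $\xi^3$-line is transverse to it. For $J^+$ the eigenvalues are $\zeta,\zeta^2$, so $\xi=\zeta^2$ and $\C e$ is transverse. For the surface attached to $\Lambda_0$ they are $\zeta^{-1},\zeta^2$, so $\xi=\zeta^{-1}$ and $T$ is the tangent line.
\end{proof}

\begin{lemma}\label{heat}
If $1\leq k_{n-1}\leq3$, then $k_n=k_{n-1}-1$.
\end{lemma}

\begin{proof}
Let $\C v$ be a general point of the mirror of $e$, and put $\ell_t=\C(v+te)$. Choose a symplectic basis adapted to $\Lambda_{n-1}\oplus Re$. Let $\tau(t)$ be the period matrix of $J_{\ell_t}$, and $\theta(\tau(t),\cdot)$ the theta function with characteristic that defines $\Theta_{\ell_t}$. By \eqref{product} we have $\theta(\tau(0),x+y)=\theta_1(x)\theta_2(y)$. Lemma \ref{start} says that $\theta_2(0)=0$ and $\partial_e\theta_2(0)\neq0$.

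Let $b(t)$ span $T_{\ell_t}$, and put $b=b(0)$. The Kodaira--Spencer class $\tau'(0)\in\mathrm{Sym}^2\Lie J_{\ell_0}$ is given by the map $\ell_0\to V/\ell_0$, $v\mapsto e$, and its transpose. It is thus a nonzero multiple of $b\cdot e$. The heat equation gives
\[
\frac{d}{dt}\Big|_{t=0}\theta\bigl(\tau(t),u\,b(t)\bigr)=c_1\frac{d}{du}\theta_1(ub)+c_2\,u\,\theta_1(ub),\qquad c_1\ne0,
\]
where the second term comes from $b'(0)$. The right side has order exactly $k_{n-1}-1$ in $u$. Hence $k_n\leq k_{n-1}-1$.

Near the zero section, choose a local equation of $\Theta$ that is an eigenfunction of $\mu$. A scalar $\xi\in\mu$ acts on $T$ by $\xi^{-1}$ and on $\C e$ by $\xi$. Restriction to a general $T_\ell$ shows that the eigenvalue is $\xi^{-k_n}$, while \eqref{product} shows that it is $\xi^{1-k_{n-1}}$. So $k_n\equiv k_{n-1}-1$ modulo $2p$, and equality follows.
\end{proof}

In the rest of this section $(p,n,d)$ is one of
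\begin{equation}\label{triples}
(3,5,3),\qquad(3,6,2),\qquad(5,3,1).
\end{equation}

\begin{proposition}\label{chi}
There is a nonzero modular form $\chi$ of weight $d$ on $\B_n$ that vanishes on every mirror.
\end{proposition}

\begin{proof}
By the last two lemmas $k_n=d-1$. Let $\mathcal{N}$ be the restriction of $\OO(\Theta)$ to the zero section. The leading Taylor coefficient along $T$ of the canonical section of $\OO(\Theta)$ is a nonzero $\Gamma_n$-invariant section $\chi$ of $\mathcal{N}\otimes T^{-k_n}$. The theta transformation formula gives an equivariant isomorphism $\mathcal{N}^8\simeq(\det\Lie)^{-4}$. By \eqref{lie}, $\mathcal{N}$ is therefore $\LL$ twisted by a character of finite order, and $\chi$ has weight $1+k_n=d$. Over a mirror we have $T_\ell\subset\Lie J'_\ell$ and $J'_\ell\times\{0\}\subset\Theta_\ell$, so $\chi$ vanishes there.
\end{proof}

\subsection{Restriction to a mirror}

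\begin{proposition}\label{disc}
If $S_{n-1}$ contains a discriminant form $\Delta'$ of degree $d+1$, then $\Delta=\chi^{2p}$ is a discriminant form of degree $d$ in $S_n$.
\end{proposition}

\begin{proof}
Let $\nu\geq1$ be the vanishing order of $\chi$ along the mirrors. Fix a root $e$ and put $z=h(\cdot,e)$. Then $\chi'=(\chi/z^\nu)|_{z=0}$ is a nonzero modular form of weight $d+\nu$ on $\B_{n-1}$, vanishing to order at least $\nu$ along $\HH_{n-1}$. So $(\chi')^{2p}/(\Delta')^\nu$ is a nonzero holomorphic form of weight $2pd(1-\nu)$. Hence $\nu=1$ and this form is a constant $c\ne0$. In other words,
\[
\chi^{2p}=z^{2p}\bigl(c\Delta'+O(z)\bigr).
\]
This has two consequences. The effective divisor $Z=\mathrm{div}(\chi)-\HH_n$ meets no mirror, and the character of $\chi^{2p}$ is trivial on the stabilizer of every mirror.

Let $\Gamma'\subset\Gamma_n$ be the kernel of this character. If two mirrors meet, their roots $e,e'$ are orthogonal, and $\langle e,e'\rangle^\perp\simeq\Lambda_{n-2}$ contains a root because $n\geq3$. The isometry exchanging $e$ and $e'$ and fixing their complement thus stabilizes a mirror, so it lies in $\Gamma'$. Consequently distinct $\Gamma'$-orbits of mirrors are disjoint.

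Take a general complete intersection surface in the Baily--Borel compactification of $\Gamma'\backslash\B_n$. It is irreducible, avoids the cusps, and meets every divisor. The zero set of $\chi$ on it supports an ample divisor and is therefore connected. But $Z$ and the $\Gamma'$-orbits of mirrors divide this set into disjoint closed subsets. So $Z=0$ and $\Gamma'$ is transitive on the mirrors. Since $\Gamma'$ contains their stabilizers, $\Gamma'=\Gamma_n$.
\end{proof}

\begin{lemma}\label{embed}
Let $\Delta\in S_n$ be a discriminant form. The natural map $C_{n-1}\to C_n$ is an isomorphism onto the subscheme $\Delta=0$.
\end{lemma}

\begin{proof}
Let $v\in\B_n^\bullet$ lie over exactly $k\geq1$ mirrors. Their roots are orthogonal, so $\Lambda_n=\Lambda_{n-k}\oplus\langle1\rangle^k$. The stabilizer of $v$ is $H\times(\mu^k\rtimes\mathfrak{S}_k)$, where $H$ is its stabilizer in $\Gamma_{n-k}$. This group permutes the $k$ mirrors transitively. Hence two vectors over one mirror that are $\Gamma_n$-equivalent are $\Gamma_{n-1}$-equivalent, and our map is a bijection onto the zero set of $\Delta$.

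Let $z_1,\dots,z_k$ be the coordinates along the roots, and $s_1,\dots,s_k$ the elementary symmetric functions of the $z_i^{2p}$. The germ of $C_n$ at $v$ is $(\B_{n-k}^\bullet/H)\times\C^k$, with coordinates $s_i$ on the second factor. There $\Delta$ is a unit times $s_k$. The same description of $C_{n-1}$ identifies its germ with $s_k=0$.
\end{proof}

\begin{proposition}\label{extend}
Suppose that $S_{n-1}$ is a polynomial ring on generators of degrees $d_1,\dots,d_n$ and contains a discriminant form of degree $d+1$. Then $S_n$ is a polynomial ring on generators of degrees $d_1,\dots,d_n,d$, the last of which is a discriminant form.
\end{proposition}

\begin{proof}
Proposition \ref{disc} and Lemma \ref{embed} give an exact sequence of algebraic coherent sheaves
\[
0\to\OO_{C_n}\xrightarrow{\ \Delta\ }\OO_{C_n}\to\OO_{C_{n-1}}\to0.
\]
The complement of $C_{n-1}$ in $\Spec S_{n-1}=\C^n$ has codimension at least $3$: for $p=3$ it is a curve and $n\geq5$, and for $p=5$ it is a point and $n=3$. Hence $H^1(\OO_{C_{n-1}})=0$, and multiplication by $\Delta$ is surjective on the graded $S_n$-module $H^1(\OO_{C_n})$.

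The variety $C_n$ has quotient singularities, so it is Cohen--Macaulay, and its complement in $\Spec S_n$ has codimension at least $3$. Under these conditions $H^1(\OO_{C_n})$ is finitely generated over $S_n$, by Grothendieck's finiteness theorem \cite[VIII.2.3]{Gr}. By the graded Nakayama lemma it vanishes.

Taking global sections and using normality, we get $S_n/(\Delta)\simeq S_{n-1}$. So $S_n$ is generated by $\Delta$ and lifts of the generators of $S_{n-1}$. These $n+1$ elements are algebraically independent because $\dim S_n=n+1$.
\end{proof}

\section{The case $p=3$}\label{sec:3}

By \cite[Theorem 1.1]{MOT}, $\M^3_{r,a}$ is rational for $(r,a)\ne(8,7),(10,6)$. The next result therefore proves Theorem \ref{main} for $p=3$.

\begin{proposition}\label{p3}
The spaces $\M^3_{10,6}$ and $\M^3_{8,7}$ are Zariski open sets of
\[
Y_5\simeq\PP(1,2,3,3,4,5)\quad\text{and}\quad Y_6\simeq\PP(1,2,2,3,3,4,5)
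\]
respectively. In particular they are rational.
\end{proposition}

\begin{proof}
These are the types with $a=m=6$ and $a=m=7$. By Lemma \ref{full} their moduli spaces are open in $Y_5$ and $Y_6$. Starting from Proposition \ref{base} (1), apply Proposition \ref{extend} with $(n,d)=(5,3)$ and then with $(n,d)=(6,2)$.
\end{proof}

\section{The case $p\geq5$}\label{sec:5}

When $m=1$ the moduli space is a point, so only the twelve types in \eqref{types} remain.

\subsection{The types with $a<m$}\label{ssec:equations}

We use the models in \cite{AST} (see also \cite{OZ} for $p=11$).

\begin{proposition}\label{equations}
For $p\geq5$ and $a<m$ the space $\M^p_{r,a}$ is rational.
\end{proposition}

\begin{proof}
Consider the double planes $w^2=yz^5+f(x,y)$, where $f$ is a general sextic form and $G$ acts by $z\mapsto\zeta z$. The curve $z=0$ is fixed and has genus $2$, so the type is $(2,1)$. The linear system of this curve recovers the map to $\PP^2$. Hence the isomorphism class of $(X,G)$ is equivalent to that of the six roots of $f(x,1)$ up to affine transformations. The latter form an open set of $\PP(2,3,4,5,6)$, which is birational to $\M^5_{2,1}$ since both have dimension $4$.

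Next consider the elliptic $K3$ surfaces
\begin{equation}\label{weier}
y^2=x^3+\alpha(t^p)x+\beta(t^p),
\end{equation}
with $G$ acting by $t\mapsto\zeta t$, for general polynomials $\alpha,\beta$ of the following degrees.
\[
\begin{array}{c|ccccc}
p&5&5&7&7&11\\ \hline
(\deg\alpha,\deg\beta)&(1,2)&(1,1)&(1,1)&(0,1)&(0,1)\\
\text{fibre at }\infty&\mathrm{IV}&\mathrm{III}^*&\mathrm{III}&\mathrm{II}^*&\mathrm{II}\\
\text{moduli}&3&2&2&1&1\\
(r,a)&(6,2)&(10,1)&(4,1)&(10,0)&(2,0)
\end{array}
\]
The fibre over $t=0$ is the only fixed curve of genus $1$. So $(X,G)$ determines the fibration, its Jacobian, and the points $0,\infty$ of the base. It thus determines $(\alpha,\beta)$ exactly up to the torus action $(\alpha(s),\beta(s))\mapsto(c^2\alpha(c's),c^3\beta(c's))$. The quotient by this diagonal action is rational, of the dimension shown in the fourth row.

The last row follows from \eqref{types}. Indeed $m-1$ is at least the number of moduli, and a fibre of type $\mathrm{III}^*$ or $\mathrm{II}^*$ forces $r\geq9$, because $G$ preserves each of its components. In every column the number of moduli equals $m-1$, so the period map is birational.
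\end{proof}

\subsection{The rationality of $\M^5_{6,4}$, $\M^5_{10,3}$ and $\M^5_{14,2}$}

By Lemma \ref{full} these spaces are open in $Y_3$, $Y_2$ and $Y_1$ for $p=5$.

\begin{proposition}
For $p=5$ the varieties $Y_1$, $Y_2$, $Y_3$ are rational.
\end{proposition}

\begin{proof}
By Propositions \ref{base} and \ref{extend}, $Y_2$ and $Y_3$ are weighted projective spaces. By Lemma \ref{roots} (1), $Y_1$ is birational to $D_2$, which is the image of a line of the del Pezzo surface $\tY_2$.
\end{proof}

\subsection{The rationality of $\M^7_{10,2}$ and $\M^{11}_{2,2}$}

Let $p=7$ or $11$, and write $\Lambda_1=Re_0\oplus Re$ with $e$ a root.

\begin{lemma}\label{curves}
The curve $\tY_1$ has genus $0$ for $p=7$ and genus $1$ for $p=11$. The map $\B_1\to\tY_1$ has exactly $(p-1)/2$ branch points.
\end{lemma}

\begin{proof}
The discriminant form of $\Lambda_1$ is a hyperbolic plane over $\F_p$, by Milgram's formula. An isotropic line gives an overlattice
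\[
\Lambda'=\Lambda_1+R\,\varpi^{-1}(e_0+ce),\qquad c\in\Z,\quad p\nmid c.
\]
By Lemma \ref{unique} this is the lattice $E$ of type $(r,0)$. By \S\ref{ssec:equations}, the family $y^2=4x^3-g_2(\tau)x-g_3(\tau)+t^p$ has this type. Its period map from the upper half plane to $\B_1$ covers an open embedding of the $j$-line into the compact curve $\Un(\Lambda')\backslash\B_1$. So this curve is $\PP^1$. The ball is branched at most over $j=1728,0,\infty$, and the first two indices divide $2$ and $3$. A cocompact Fuchsian group of genus $0$ has at least three branch points, so $\Un(\Lambda')/\mu$ is a triangle group of signature $(2,3,k)$. The stabilizer of $\C e_0$ consists of the pairs in $\mu\times\mu$ that are congruent modulo $\varpi$. It has order $p$ modulo scalars, whence $k=p$.

Consider the action on $\Lambda'/\varpi\Lambda'\simeq\F_p^2$. The triangle group is perfect, so it maps to $\mathrm{PSL}_2(\F_p)$. The isometry $\mathrm{id}\oplus\zeta$ acts as a nontrivial transvection, since $e\notin\varpi\Lambda'$. A perfect subgroup containing a transvection is not contained in a Borel subgroup, so it contains two Sylow $p$-subgroups and equals $\mathrm{PSL}_2(\F_p)$.

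We claim that the stabilizer of the class of $e$ is $\tG_1$. Clearly $\tG_1$ preserves $\Lambda'$ and fixes this class. Conversely, an element fixing it preserves $\Lambda_1=\varpi\Lambda'+Re$. Having determinant $1$ on $\F_p^2$, it acts trivially on the isotropic line $\Lambda'/\Lambda_1$, and hence on the whole discriminant form.

Thus $\tY_1\to\PP^1$ is the covering given by the action on $(\F_p^2\setminus0)/\pm1$, of degree $N=(p^2-1)/2$. The generators of orders $2$ and $3$ act freely, and the one of order $p$ has $f=(p-1)/2$ fixed points. These are the branch points of $\B_1\to\tY_1$. The Hurwitz formula reads
\[
2g-2=-2N+\frac N2+\frac{2N}3+\frac{p-1}{p}(N-f),
\]
which is $-2$ for $p=7$ and $0$ for $p=11$.
\end{proof}

\begin{proposition}
The curves $\M^7_{10,2}$ and $\M^{11}_{2,2}$ are rational.
\end{proposition}

\begin{proof}
Both are dominated by $\tY_1$, which settles the case $p=7$. For $p=11$ we have $L=U(11)$, with standard basis $u,v$. Since $-1$ is not a square modulo $11$, the two lines of $A_L$ spanned by $(u\pm v)/11$ represent both classes of nondegenerate lines. By Witt's theorem and Lemma \ref{unique}, we may choose the gluing so that the line spanned by $\varpi^{-1}e$ corresponds to one of them. The reflections in $u\pm v$ belong to $\Or(L)$, so $\Gamma$ contains $\sigma=\mathrm{id}\oplus(-\mathrm{id})$. Now $\sigma\notin\pm\tG_1$, and $\sigma$ fixes a point of $\B_1$. It therefore induces a nontrivial involution with a fixed point on the genus $1$ curve $\tY_1$. The quotient is $\PP^1$, and it dominates $\M^{11}_{2,2}$.
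\end{proof}

\subsection{The rationality of $\M^7_{4,3}$}

By Lemma \ref{full} this space is open in $Y_2$ for $p=7$. The cover $\tY_2$ is a $K3$ surface studied by Naruki (see Kond\=o's appendix to \cite{AST}), but we can argue without this fact.

\begin{proposition}
For $p=7$ the surface $Y_2$ is rational.
\end{proposition}

\begin{proof}
We compute degrees on the orbifold $\tY_1$. By Lemmas \ref{curves} and \ref{roots} (3), it is $\PP^1$ with three points of order $7$, and these are the images of the mirrors. Hence
\[
\deg\LL=\tfrac12\left(-2+3\cdot\tfrac67\right)=\tfrac27,\qquad\deg\HH_1=\tfrac37 .
\]
By Lemma \ref{roots} (2), the restriction of $\OO(\HH_2)$ to a mirror is $\OO(\HH_1)\otimes\LL^{-1}$, of degree $1/7$. Since $D_2$ pulls back to $14\HH_2$, we get $D_2^2>0$. The canonical class of $Y_2$ pulls back to $3\LL-13\HH_2-\mathcal{R}$, where $\mathcal{R}$ is effective and contains no mirror. Its degree on a mirror is at most $6/7-13/7$, so $K_{Y_2}\cdot D_2<0$.

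The curve $D_2$ is rational and $Y_2$ has quotient singularities. So on the minimal resolution the pullback of $D_2$ is a nef $\Q$-divisor of positive square, supported on rational curves and negative on the canonical class. The resolution thus has Kodaira dimension $-\infty$. If it were ruled over a curve of positive genus, this divisor would be supported in fibres and could not have positive square.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Marked Eisenstein $K3$ surfaces}\label{sec:marked}

We return to $p=3$ and prove Theorem \ref{marked}.

\subsection{The Kodaira dimensions of $\tM_{10,6}$ and $\tM_{8,7}$}

These spaces are open in $\tY_5$ and $\tY_6$. We use the fact that a positive definite unimodular $R$-lattice of rank $k\leq5$ is isomorphic to $\langle1\rangle^k$ \cite{Fe}.

\begin{lemma}\label{canonical}
For $n=5,6$ we have $K_{\tY_n}\sim_\Q(3n-15)\LL$, and $\tY_n$ has canonical singularities.
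\end{lemma}

\begin{proof}
The canonical class pulls back to $(n+1)\LL-2\HH_n$, and the discriminant forms of \S\ref{sec:disc} give $\HH_n\sim_\Q(8-n)\LL$. This proves the first assertion.

By Lemma \ref{roots} (3), away from the cusps $\tY_n$ is locally the product of a smooth germ and of quotients $\C^k/\langle\zeta\rangle$ by scalars with $k\geq6$. These are canonical by the Reid--Tai criterion.

Let $v$ be a primitive isotropic vector. Then $\Lambda_n=(Rv+Rv')\oplus\langle1\rangle^{n-1}$ with $v'$ isotropic and $h(v,v')=1$. The points of $\B_n$ are represented by the vectors $v'+z-sv$ with $z\in\C^{n-1}$ and $2\,\mathrm{Re}\,s>|z|^2$. The stabilizer of the cusp in $\tG_n$ acts by
\[
(z,s)\mapsto\bigl(gz+b,\ s+h(gz,b)+c\bigr),
\]
where $g\in\langle\zeta\rangle^{n-1}$, $b\in\varpi R^{n-1}$, $c\in\varpi R$ and $c+\bar c=h(b,b)$. We first divide by the subgroup $g=1$, using the coordinate $q=\exp(-2\pi s/\sqrt3)$. The result is the punctured disc bundle $0<|q|^2\exp(2\pi|z|^2/\sqrt3)<1$ in a line bundle over $(\C/\varpi R)^{n-1}$. Since $\C/\varpi R$ has area $3\sqrt3/2$, this bundle has degree $-3$ on each factor.

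The fixed points of $\zeta$ on $\C/\varpi R$ are the classes of the elements $\beta\in R$. If $e_i$ is the $i$-th basis vector of $\langle1\rangle^{n-1}$, the locus $z_i=\beta$ is the mirror of the root $e_i-\bar\beta v$. It is fixed pointwise by a reflection of order $3$ in $\tG_n$. So the stabilizers in $\langle\zeta\rangle^{n-1}$ act trivially on the fibres, and the bundle descends to $\OO(-1,\dots,-1)$ on $(\PP^1)^{n-1}$. Adding the zero section resolves the cusp. By adjunction this exceptional divisor has discrepancy $1$.
\end{proof}

The class $\LL$ is ample on $\tY_n$. Thus $K_{\tY_5}$ is torsion and $K_{\tY_6}$ is ample, and we obtain

\begin{proposition}
The space $\tM_{10,6}$ has Kodaira dimension $0$, and $\tM_{8,7}$ is of general type.
\end{proposition}

\subsection{The rationality of $\tM_{2,2}$}

Let $W_k$ be the space of binary forms of degree $k$, and put $W_{k,l}=W_k\boxtimes W_l$. For $k+l$ even this is a representation of $\SO_4=(\mathrm{SL}_2\times\mathrm{SL}_2)/\pm1$. Here $W_{1,1}=\C^4$, and $W_{2,2}$ is the space of traceless symmetric matrices. By \cite[\S4.3]{MOT}, applied to smooth curves of bidegree $(3,3)$ on $\PP^1\times\PP^1$, the space $\tM_{2,2}$ is birational to $\PP W_{3,3}/\SO_4$. We use the double bundle method of Bogomolov--Katsylo \cite{BK}, together with the slice method and the no-name lemma (see \cite{Do}).

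\begin{proposition}
The quotient $\PP W_{3,3}/\SO_4$ is rational.
\end{proposition}

\begin{proof}
View $f\in W_{3,3}\simeq W_3^\vee\boxtimes W_3$ as a quadruple $(f_0,\dots,f_3)$ of cubic forms in $x,y$. View $B\in W_{2,2}\simeq W_2\boxtimes\mathfrak{sl}_2$ as a triple $(B_0,B_1,B_2)$ of derivations. The contraction $W_3^\vee\otimes W_2\to W_1^\vee$ gives an equivariant bilinear map to $W_{1,3}$,
\[
\Phi(f,B)=\Bigl(\sum_jB_jf_j,\ \sum_jB_jf_{j+1}\Bigr).
\]
Take $f=(x^3+3xy^2,\,2y^3,\,-2x^3,\,-3x^2y)$ and $B=(x\partial_y,\,0,\,y\partial_x)$. Then $\Phi(f,B)=0$ and $\Phi(\cdot,B)$ is surjective. The map $\Phi(f,\cdot)$ is surjective too, since its image contains
\begin{gather*}
(xy^2,0),\quad(0,x^2y),\quad(0,x^3),\quad(y^3,x^3),\quad(2x^3,x^2y),\\
(x^2y+y^3,0),\quad(x^2y,xy^2),\quad(x^3-xy^2,-2y^3).
\end{gather*}
As $\dim W_{2,2}=9$ and $\dim W_{1,3}=8$, the map $f\mapsto\ker\Phi(f,\cdot)$ identifies $\PP W_{3,3}$ birationally with $\PP\mathcal{E}$. Here $\mathcal{E}$ is the rank $8$ bundle with fibres $\ker\Phi(\cdot,B)$ over an open set of $\PP W_{2,2}$.

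Let $P\subset\PP W_{2,2}$ be the plane of diagonal matrices, $N\subset\SO_4$ its stabilizer, and $N_0\subset N$ the diagonal subgroup. Then $\PP W_{2,2}$ is birational to $\SO_4\times^NP$, and $N/N_0\simeq\mathfrak{S}_4$ acts faithfully on $P$. Every element of $N_0$ other than $\pm1$ comes from a pair of elements of order $4$ in $\mathrm{SL}_2$, so it has trace zero on $W_{3,3}$, $W_{1,3}$ and $W_{1,1}$. Hence the general fibre of $\mathcal{E}|_P$ is isomorphic to $W_{1,1}^{\oplus2}$ as a representation of $N_0$. By the no-name lemma, the bundle $\mathrm{Hom}_{N_0}(\mathcal{E}|_P,W_{1,1}^{\oplus2})$ is generically spanned by $N$-invariant rational sections, and a general one is generically an isomorphism. Therefore
\[
\PP W_{3,3}/\SO_4\sim\bigl(\PP W_{2,2}\times\PP(W_{1,1}^{\oplus2})\bigr)/\SO_4 .
\]

Apply the slice method to the projection to $\PP W_{1,1}$ given by the first summand. The general stabilizer is $\pm\SO_3$. Under $\SO_3$ we have $W_{1,1}=W_0\oplus W_2$ and $W_{2,2}=W_0\oplus W_2\oplus W_4$. So our quotient is birational to $(W_2^{\oplus2}\oplus W_0\oplus W_4)/\SO_3$. The action on $W_2^{\oplus2}$ is almost free, and the three inner products identify its quotient birationally with $\C^3$. A last application of the no-name lemma finishes the proof.
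\end{proof}

\subsection{The remaining cases}

\begin{proposition}
The space $\tM_{r,a}$ is rational for $(r,a)\ne(2,2),(8,7),(10,6)$.
\end{proposition}

\begin{proof}
If $a\leq1$, then $\Or(A_E)\subset\{\pm1\}$ and $\tM_{r,a}$ is birational to $\M^3_{r,a}$. The space $\tM_{12,5}$ is birational to the space of marked cubic surfaces \cite{ACT}, which is rational. For each of the other twelve types, \cite[\S4.3, \S\S7--10]{MOT} identifies $\tM_{r,a}$ birationally with a moduli space of labelled curves. We recall these models and normalize them. On a Hirzebruch surface $\F_k$ we use a base coordinate $x$ and a fibre coordinate $y$.

\emph{Types $(6,2)$, $(10,2)$, $(14,2)$, $(8,3)$.} The data amount to a curve $y^2=f(x)$ with $\deg f=8,6,4,6$ respectively, together with $2,2,2,3$ ordered points on it. These points record the labelled branches at the nodes and the labelled intersections with fibres. Put the points over $x=0,\infty$, or over $0,1,\infty$. Their $y$-coordinates and the remaining coefficients of $f$ are free parameters, and a torus acting diagonally is left. The quotient is rational.

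\emph{Types $(14,4)$, $(16,3)$, $(18,2)$.} The data are two ordered sections of $\F_6$, $\F_4$, $\F_2$, an ordering of their intersection points, and $0,1,2$ ordered fibres. Normalize one section to $y=0$. The other is then determined by the intersection points, up to scaling $y$. We obtain the moduli spaces of $6,5,4$ ordered points on $\PP^1$.

\emph{Type $(4,3)$.} The data are a plane quartic and a line, with ordered intersection points. Fix the line and the first three points. The quartic then moves in a linear system, and the remaining group is connected and solvable. The quotient is rational by Miyata's theorem \cite{Mi}.

\emph{Type $(6,4)$.} The data are a curve $y^2+f_3(x)y+f_6(x)=0$ on $\F_3$ and the section $y=0$, with an ordering of the roots of $f_6$. Put three of the roots at $0,1,\infty$. The other three roots, the leading coefficient of $f_6$ and the coefficients of $f_3$ are free, and only the scaling of $y$ is left.

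\emph{Type $(12,3)$.} The data are a bisection of $\F_1$ with a cusp on the negative section, and the section $y=0$, with their four intersection points ordered. Putting the cusp over $x=\infty$, we reach the unique normal form
\[
y^2+(2x^2+c_1x+c_2)y+x(x-1)(x-c_3)(x-c_4)=0 .
\]

\emph{Type $(8,5)$.} The data are a cuspidal plane cubic, six ordered points on it, and a cubic through them that is tangent to the first one at the cusp. Fixing the cuspidal cubic and the first point uses up $\mathrm{PGL}_3$. What remains is the projectivization of a vector bundle over the rational variety of the other five points.

\emph{Type $(10,4)$.} The data are points $p_1,\dots,p_6\in\PP^2$ such that the three lines $\overline{p_ip_{i+3}}$ meet at a point, and a cubic through these seven points. Fixing $p_1,p_2,p_4,p_5$ uses up $\mathrm{PGL}_3$. What remains is the projectivization of a vector bundle over the rational threefold of pairs $(p_3,p_6)$.
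\end{proof}

This completes the proof of Theorem \ref{marked}.

\begin{thebibliography}{99}

\bibitem{ACT} Allcock, D.; Carlson, J.; Toledo, D. \textit{The complex hyperbolic geometry of the moduli space of cubic surfaces.} J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem{AF} Allcock, D.; Freitag, E. \textit{Cubic surfaces and Borcherds products.} Comment. Math. Helv. \textbf{77} (2002), 270--296.

\bibitem{AS} Artebani, M.; Sarti, A. \textit{Non-symplectic automorphisms of order 3 on K3 surfaces.} Math. Ann. \textbf{342} (2008), 903--921.

\bibitem{AST} Artebani, M.; Sarti, A.; Taki, S. \textit{K3 surfaces with non-symplectic automorphisms of prime order.} With an appendix by S. Kond\=o. Math. Z. \textbf{268} (2011), 507--533.

\bibitem{BB} Baily, W. L.; Borel, A. \textit{Compactification of arithmetic quotients of bounded symmetric domains.} Ann. of Math. \textbf{84} (1966), 442--528.

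\bibitem{Be} Beauville, A. \textit{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$.} Lecture Notes in Math. \textbf{947}, Springer, 1982, 190--208.

\bibitem{BK} Bogomolov, F. A.; Katsylo, P. I. \textit{Rationality of some quotient varieties.} Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem{Bo} Borcherds, R. E. \textit{An automorphic form related to cubic surfaces.} arXiv:math/0002079.

\bibitem{BKPS} Borcherds, R. E.; Katzarkov, L.; Pantev, T.; Shepherd-Barron, N. I. \textit{Families of K3 surfaces.} J. Algebraic Geom. \textbf{7} (1998), 183--193.

\bibitem{BC} Brandhorst, S.; Cattaneo, A. \textit{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds.} Int. Math. Res. Not. (2023); arXiv:1912.07119.

\bibitem{Do} Dolgachev, I. \textit{Rationality of fields of invariants.} Proc. Sympos. Pure Math. \textbf{46}, Part 2, Amer. Math. Soc., 1987, 3--16.

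\bibitem{DK} Dolgachev, I.; Kond\=o, S. \textit{Moduli of K3 surfaces and complex ball quotients.} Progr. Math. \textbf{260}, Birkh\"auser, 2007, 43--100.

\bibitem{Fe} Feit, W. \textit{Some lattices over $\Q(\sqrt{-3})$.} J. Algebra \textbf{52} (1978), 248--263.

\bibitem{Gr} Grothendieck, A. \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2).} North-Holland, 1968.

\bibitem{Ko} Kond\=o, S. \textit{The moduli space of 5 points on $\PP^1$ and K3 surfaces.} Progr. Math. \textbf{260}, Birkh\"auser, 2007, 189--206.

\bibitem{Ma} Ma, S. \textit{Rationality of the moduli spaces of 2-elementary K3 surfaces.} J. Algebraic Geom. \textbf{24} (2015), 81--158.

\bibitem{MOT} Ma, S.; Ohashi, H.; Taki, S. \textit{Rationality of the moduli spaces of Eisenstein K3 surfaces.} Trans. Amer. Math. Soc. \textbf{367} (2015), 8643--8679; arXiv:1208.5826.

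\bibitem{MT} Matsumoto, K.; Terasoma, T. \textit{Theta constants associated to cubic threefolds.} J. Algebraic Geom. \textbf{12} (2003), 741--775.

\bibitem{Mi} Miyata, T. \textit{Invariants of certain groups. I.} Nagoya Math. J. \textbf{41} (1971), 69--73.

\bibitem{Mo} Mori, S. \textit{On a generalization of complete intersections.} J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem{Ni} Nikulin, V. V. \textit{Integral symmetric bilinear forms and some of their applications.} Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem{OZ} Oguiso, K.; Zhang, D.-Q. \textit{K3 surfaces with order 11 automorphisms.} Pure Appl. Math. Q. \textbf{7} (2011), 1657--1673.

\bibitem{Sh} Shimura, G. \textit{On purely transcendental fields of automorphic functions of several variables.} Osaka J. Math. \textbf{1} (1964), 1--14.

\bibitem{Ta} Taki, S. \textit{Classification of non-symplectic automorphisms of order 3 on K3 surfaces.} Math. Nachr. \textbf{284} (2011), 124--135.

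\bibitem{WW} Wang, H.; Williams, B. \textit{Free algebras of modular forms on ball quotients.} arXiv:2105.14892.

\bibitem{YY} Yamazaki, T.; Yoshida, M. \textit{On Hirzebruch's examples of surfaces with $c_1^2=3c_2$.} Math. Ann. \textbf{266} (1984), 421--431.

\end{thebibliography}

\end{document}
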